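# An elementary proof of the capacity bound for denormalized Lorentzian Laurent series and integer flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leake and Mohammadi Yekta bounded the coefficients of a denormalized Lorentzian Laurent series in terms of its capacity, and deduced a lower bound for the number of integer flows in an acyclic graph. We prove both theorems from the definitions. One identity between quadratic forms replaces the theory of Lorentzian polynomials. One telescoping inequality replaces the analysis of domains of convergence.

## 1. Introduction

### Definitions

Write $\mathbb N=\{0,1,\dots\}$ and $|\beta|=\sum_i\beta_i$. A *series* is a formal sum $p=\sum_{\beta\in\mathbb Z^n}p_\beta x^\beta$ with nonnegative coefficients such that $|\beta|$ is constant on its support. Its terms with $\beta\in\mathbb N^n$ form a polynomial $[p]_+$. At each $x\in\mathbb R_{>0}^n$ it has a value $p(x)\in[0,\infty]$. Put
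$$
\operatorname{Cap}_\alpha(p)=\inf_{x>0}\frac{p(x)}{x^\alpha},
\qquad
g(k)=\inf_{0<\theta<1}\frac{\theta^{-k}}{1-\theta}=\frac{(k+1)^{k+1}}{k^k}\quad(k\ge0,\ 0^0=1).
$$

A real symmetric matrix is *hyperbolic* if it has at most one positive eigenvalue. Equivalently, its quadratic form is nonpositive on some linear hyperplane. For a polynomial $q$ and $\gamma\in\mathbb Z^n$, let
$$H_\gamma(q)=\big(q_{\gamma+e_i+e_j}\big)_{i,j=1}^n .$$

- A homogeneous polynomial $q$ of degree $d$ is *good* if all its coefficients of degree $d$ are positive and $H_\gamma(q)$ is hyperbolic for every $\gamma\in\mathbb N^n$ with $|\gamma|=d-2$. We also count $0$ as good.
- A polynomial is *denormalized Lorentzian* (DL) if it is a limit of good polynomials of a fixed degree.
- A series $p$ is *DL* if $[x^rp]_+$ is a DL polynomial for every $r\in\mathbb N^n$.

The matrix $H_\gamma(q)$ is the Hessian of $\partial^\gamma\sum_\beta q_\beta x^\beta/\beta!$. So these are the definitions of [1, 3], except that we do not require the Hessians to be nonsingular. In particular, every DL series in the sense of [1] is DL in our sense.

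### The theorems

**Theorem A** ([1, Theorem 4.14]). *Let $p$ be a DL series and let $\alpha\in\mathbb Z^n$. For $2\le i\le n$, let $k_i\in\mathbb N$ be such that*
$$D_i=\{\beta_i-\alpha_i:\ p_\beta>0,\ \beta_j=\alpha_j\text{ for all }j>i\}$$
*is contained in $[-k_i,\infty)$ or in $(-\infty,k_i]$. If $p_\alpha>0$, then*
$$\operatorname{Cap}_\alpha(p)\le p_\alpha\prod_{i=2}^n g(k_i).$$
*The same holds if $p_\alpha=0$, provided that $p$ converges at some point and the convex hull of its support is closed.*

In the notation of [1], $k_i=|b_i-\alpha_i|$. The statement there assumes both $p_\alpha>0$ and convergence at some point.

For an acyclic directed graph $G$ on $\{1,\dots,n\}$, let $K_G(N)$ be the number of nonnegative integer flows whose inflow minus outflow is $N_i$ at each vertex $i$. The generating series
$$f_G=\sum_NK_G(N)\,x^N=\prod_{v\to u}\ \sum_{k\ge0}(x_u/x_v)^k$$
converges exactly when $x_u<x_v$ for every edge $v\to u$.

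**Theorem B** ([1, Theorem 1.1]). *Let the edges of $G$ point from larger to smaller labels, as in the standing convention of [1, §5.1]. Let $C_i$ be the component of $i$ in the undirected subgraph induced on $\{i,\dots,n\}$. For $N\in\mathbb Z^n$ put $s_i=\sum_{j\in C_i}N_j$. Let $\delta_i=1$ if $i$ has no outgoing edge, and $\delta_i=0$ otherwise. Then*
$$K_G(N)\ \ge\ \operatorname{Cap}_N(f_G)\prod_{i=2}^n\max\left\{\frac1{g(|s_i|)},\ \frac{\delta_i}{g(|N_i|)}\right\}.$$

### Previous proofs

Brändén, Leake and Pak [4, Theorem 5.10] proved Theorem A for polynomials, using Gurvits's induction on the variables [5]. The log-concavity they need rests on two theorems of Brändén and Huh [3]: the symbol theorem for linear operators, and the Lorentzian property of generating polynomials of M-convex sets. Leake and Morales [6] applied the bounds of [4] to flows.

Leake and Mohammadi Yekta [1] proved Theorems A and B. They use the same inputs, and add a theory of products of Laurent series. Their main step shows that all nonzero slices $[x_n^k]p$ have the same domain of convergence ([1, §4.1 and the appendix]).

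Their later paper [2] proves capacity bounds for totally unimodular systems, which include flows. It gets log-concavity without Lorentzian polynomials, from a pairing and induction argument extending one of Csikvári and Imolay [7], together with the integrality of unimodular polytopes. It then passes from polynomials to series using the product form of the generating function. These steps do not apply to a general DL series.

### What is new

The contribution is the proof. Two arguments in it are, to my knowledge, new.

1. **Identity (1)** shows directly that taking partial sums of coefficients preserves goodness. This one fact gives both the log-concavity needed for Theorem A and the DL property of $f_G$.
2. **Inequality (4)** shows that the reciprocals of the truncations of $p$ converge *uniformly* on $\mathbb R_{>0}^n$, even where $p$ diverges. Domains of convergence therefore need no study.

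The proofs of Theorems A and B quote no result from the literature. They use no M-convexity, symbol theorem, total unimodularity or dual formula for capacity.

The remaining ingredients are known and are reproved here. Lemma 3 and Step 1 of §3 follow [4, 5], and the cut estimate in §4 follows [1]. The statements of Lemmas 1, 2 and 4 are consequences of [3, 4]; see also [8, 9]. Identity (1) was suggested by the lemma on sums of two completely log-concave polynomials in [10], and by Brascamp and Lieb's proof of Prékopa's theorem [11].

## 2. Log-concavity

Three operations plainly preserve good polynomials, and hence DL polynomials.

- **(a)** Rescaling the variables by positive numbers. This replaces $H_\gamma$ by a positive multiple of a congruent matrix.
- **(b)** The map $q\mapsto[x_i^{-1}q]_+$. This replaces $H_\gamma$ by $H_{\gamma+e_i}$.
- **(c)** Deleting a variable by setting it to $0$. This passes to principal submatrices.

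By (b), a DL series stays DL when multiplied by any Laurent monomial.

We need one more operation. For $u\ne v$ define
$$S_{uv}q=\Big[\,q\sum_{k\ge0}(x_u/x_v)^k\Big]_+,
\qquad\text{so that}\qquad
(S_{uv}q)_\beta=\sum_{k\ge0}q_{\beta+k(e_v-e_u)}\quad(\beta\in\mathbb N^n).$$

**Lemma 1.** *The map $S_{uv}$ preserves good polynomials, and hence DL polynomials.*

*Proof.* Let $q\neq0$ be good of degree $d$. The coefficients of $S_{uv}q$ of degree $d$ are positive. Fix $\gamma\in\mathbb N^n$ with $|\gamma|=d-2$, and put $m=\gamma_u+2$. Then
$$M:=H_\gamma(S_{uv}q)=\sum_{k=0}^mM_k,\qquad\text{where } M_k=H_{\gamma+k(e_v-e_u)}(q).$$
Each summand is hyperbolic. For $k\le\gamma_u$ this is the hypothesis. For $k>\gamma_u$ the form $y^{\mathsf T}M_ky$ vanishes on the hyperplane $y_u=0$.

Put $c_k=(M_k)_{uv}$. From the definition,
$$M_ke_v=M_{k+1}e_u,\qquad (M_k)_{uu}=c_{k-1},\qquad (M_k)_{vv}=c_{k+1},\qquad c_0,\dots,c_{m-1}>0 .$$
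Given $y\in\mathbb R^n$ and $t_1,\dots,t_m\in\mathbb R$, set $t_0=t_{m+1}=0$ and $z_k=y+t_ke_u-t_{k+1}e_v$. Then
$$
\begin{aligned}
z_k^{\mathsf T}M_kz_k=y^{\mathsf T}M_ky&+2\big(t_k\,y^{\mathsf T}M_ke_u-t_{k+1}\,y^{\mathsf T}M_{k+1}e_u\big)\\
&+c_{k-1}t_k^2-2c_kt_kt_{k+1}+c_{k+1}t_{k+1}^2 .
\end{aligned}
$$
Sum over $0\le k\le m$. The bracket telescopes to $0$. Shifting the index in the two square terms gives
$$
\sum_{k=0}^m z_k^{\mathsf T}M_kz_k\;=\;y^{\mathsf T}My+\sum_{k=0}^m c_k\,(t_{k+1}-t_k)^2. \tag{1}
$$

Regard both sides as quadratic forms in $(y,t)\in\mathbb R^{n+m}$. The left side is nonpositive on a subspace of codimension at most $m+1$, since each summand needs only one linear condition. The last sum is positive definite in $t_1,\dots,t_m$. If $M$ had two positive eigenvalues, the right side would be positive definite on a subspace of dimension $m+2$. These two subspaces would share a nonzero vector, which is impossible. ∎

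A nonnegative sequence $(a_k)_{k\in\mathbb Z}$ is *log-concave* if its support is an interval on which $\log a_k$ is concave. Equivalently,
$$a_ja_l\le a_k\,a_{j+l-k}\qquad\text{whenever } j\le k\le l. \tag{2}$$
By (2), log-concavity is preserved under limits.

**Lemma 2.** *Let $q$ be a DL polynomial times a Laurent monomial. For every $x>0$ and every $i$, the sequence $a_k=\sum_{\beta:\,\beta_i=k}q_\beta x^\beta$ is log-concave.*

*Proof.* The cases $n=1$ and $q=0$ are trivial. The monomial only shifts and scales the sequence, so we drop it. By continuity and (a), we may assume that $q$ is good of degree $d$ and $x=(1,\dots,1)$.

Setting $x_v=0$ in $S_{uv}q$ gives $q|_{x_v=x_u}$. So by Lemma 1 and (c), identifying two variables preserves goodness. Identify all variables other than $x_i$ to get the good polynomial $\sum_{k=0}^d a_ks^kt^{d-k}$. Its matrices
$$\begin{pmatrix}a_{k+1}&a_k\\a_k&a_{k-1}\end{pmatrix}\qquad(0<k<d)$$
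are hyperbolic with positive entries. Hence $a_{k-1}a_{k+1}\le a_k^2$. ∎

**Lemma 3.** *Let $k\in\mathbb N$, and let $(a_j)$ be log-concave with finite support contained in $[-k,\infty)$ or in $(-\infty,k]$. Then $\inf_{t>0}\sum_ja_jt^j\le g(k)\,a_0$.*

*Proof.* Replacing $t$ by $1/t$ if necessary, assume the first case. If $a_0=0$, the support lies on one side of $0$, and the infimum is $0$. Otherwise, a supporting line to $\log a_j$ at $j=0$ gives $\rho>0$ with $a_j\le a_0\rho^j$ for all $j$. For $t=\theta/\rho$ with $0<\theta<1$, the sum is at most $a_0\theta^{-k}/(1-\theta)$. ∎

## 3. Proof of Theorem A

Replacing $p$ by $x^{-\alpha}p$, assume $\alpha=0$. Put $C=\prod_{i=2}^ng(k_i)$. We must show that $\inf p\le Cp_0$, where infima are over positive values of the variables.

For $r\in\mathbb N^n$ consider the finite truncation
$$T_r=x^{-r}[x^rp]_+=\sum_{\beta\ge-r}p_\beta x^\beta .$$
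For $R\in\mathbb N$, write $T_R$ for $T_{(R,\dots,R)}$.

**Step 1: the bound for truncations.** Let $q_i(x_1,\dots,x_i)$ be the sum of the terms of $T_R$ with $\beta_{i+1}=\dots=\beta_n=0$. The polynomial
$$(x_1\cdots x_i)^R\,q_i=\big[(x_1\cdots x_i)^Rp\big]_+\Big|_{x_{i+1}=\dots=x_n=0}$$
is DL by (c).

Let $i\ge2$ and fix $x_1,\dots,x_{i-1}>0$. By Lemma 2, the coefficients of $q_i$ as a Laurent polynomial in $x_i$ are log-concave. Their support lies in $D_i$, and the constant term is $q_{i-1}(x_1,\dots,x_{i-1})$. Apply Lemma 3 and take the infimum over $x_1,\dots,x_{i-1}$ to get
$$\inf q_i\le g(k_i)\inf q_{i-1}.$$
By homogeneity $q_1$ has at most one term, so $\inf q_1=p_0$. Since $q_n=T_R$,
$$\inf T_R\le Cp_0\qquad\text{for every }R. \tag{3}$$

**Step 2: removing the truncation when $p_0>0$.** We claim that if $r_i=m\ge1$, then for every $x>0$,
$$\frac1{T_r(x)}-\frac1{T_{r+e_i}(x)}\le\frac1{p_0\,m^2}. \tag{4}$$

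Let $a_k$ be the sum of the terms of $T_{r+e_i}(x)$ with $\beta_i=-k$. This sequence is log-concave by Lemma 2, and $a_0\ge p_0$. For $1\le k\le m$, inequality (2) gives
$$\sqrt{p_0\,a_{m+1}}\le\sqrt{a_k\,a_{m+1-k}}\le\tfrac12(a_k+a_{m+1-k}).$$
Summing over $k$, we get $m\sqrt{p_0\,a_{m+1}}\le a_1+\dots+a_m\le T_r(x)$. Since $T_{r+e_i}(x)=T_r(x)+a_{m+1}$, the left side of (4) is at most $a_{m+1}/T_r(x)^2\le 1/(p_0m^2)$. This proves the claim.

Start from $r=(R,\dots,R)$ with $R\ge2$, and raise the coordinates by one in cyclic order. Then $T_r(x)$ increases to $p(x)$. With the convention $1/\infty=0$, inequality (4) telescopes to
$$\frac1{T_R(x)}-\frac1{p(x)}\le\frac n{p_0}\sum_{m\ge R}\frac1{m^2}\le\frac{n}{p_0(R-1)}\qquad\text{for every }x>0 .$$
Together with (3), this gives
$$\sup_{x>0}\frac1{p(x)}\ \ge\ \frac1{Cp_0}-\frac n{p_0(R-1)} .$$
Letting $R\to\infty$ gives $\inf p\le Cp_0$.

**The case $p_0=0$.** Suppose $0$ were a convex combination of a finite set $B$ of points of the support. Then for each $x>0$ some $\beta\in B$ would have $x^\beta\ge1$. So $\inf T_R\ge\min_{\beta\in B}p_\beta>0$ for large $R$, contrary to (3).

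Thus $0$ lies outside the convex hull of the support, which is closed by assumption. Hence there is $y\in\mathbb R^n$ with $y\cdot\beta\le-1$ on the support. Choose $x$ with $p(x)<\infty$. Then $p(x_1e^{ty_1},\dots,x_ne^{ty_n})\le e^{-t}p(x)\to0$ as $t\to\infty$. ∎

## 4. Proof of Theorem B

**Lemma 4.** *Let $G$ be acyclic. Then $[qf_G]_+$ is DL for every DL polynomial $q$, and $f_G$ is a DL series.*

*Proof.* List the edges according to a topological order of their tails. At each vertex, all incoming edges then precede all outgoing edges. Multiply $q$ by the factors of $f_G$ in this order.

In any term, the exponent of each variable starts nonnegative, first rises and then falls. Once negative, it stays negative. We may therefore discard terms with a negative exponent after each multiplication. That is, $[qf_G]_+$ is obtained from $q$ by applying the maps $S_{uv}$, one for each edge $v\to u$. It is DL by Lemma 1.

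For the second assertion it remains to see that each monomial $x^r$ with $r\in\mathbb N^n$ is a DL polynomial. It is the limit as $\varepsilon\downarrow0$ of
$$\sum_{\beta\in\mathbb N^n,\ |\beta|=|r|}\varepsilon^{\|\beta-r\|_2^2}\,x^\beta .$$
With $w=\gamma-r$, the $(i,j)$ entry of $H_\gamma$ for this polynomial is
$$\varepsilon^{\|w\|_2^2}\cdot\varepsilon^{2w_i+1}\cdot\varepsilon^{2w_j+1}\cdot\varepsilon^{2\,e_i\cdot e_j}.$$
So $H_\gamma$ is congruent to $\mathbf 1\mathbf 1^{\mathsf T}-(1-\varepsilon^2)I$. For $0<\varepsilon<1$ this form is nonpositive on $\mathbf 1^\perp$, so the polynomial is good. ∎

*Proof of Theorem B.* The series $f_G$ is DL and converges at $x=(1,2,\dots,n)$. The convex hull of its support is the cone generated by the vectors $e_u-e_v$ for edges $v\to u$, which is closed. So Theorem A applies with $\alpha=N$, whether or not $K_G(N)=0$. It remains to choose the $k_i$.

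Let $\beta$ be the net-flow vector of a flow, with $\beta_j=N_j$ for all $j>i$. An edge with head in $C_i$ has tail larger than $i$, so its tail is also in $C_i$. Thus no edge enters $C_i$, and
$$0\ \ge\ \sum_{j\in C_i}\beta_j=\beta_i-N_i+s_i .$$
Hence $D_i\subseteq(-\infty,|s_i|]$, and we may take $k_i=|s_i|$.

If $i$ has no outgoing edge, then $\beta_i\ge0$. Hence $D_i\subseteq[-|N_i|,\infty)$, and we may also take $k_i=|N_i|$. Take the better choice for each $i$. ∎

## 5. The other bounds in the introduction of [1]

**Contingency tables** ([1, Theorem 1.2]). Take row vertices $1,\dots,n$ with net-flows $\alpha_i$, and column vertices $n+1,\dots,n+m$ with net-flows $-\beta_j$. Draw an edge from every column to every row. Rows have no outgoing edge, and $C_{n+j}=\{n+j\}$. By Theorem B, the number of nonnegative integer matrices with margins $\alpha,\beta$ is at least
$$\operatorname{Cap}_{(\alpha,-\beta)}(f_G)\ \prod_{i=2}^n g(\alpha_i)^{-1}\prod_{j=1}^m g(\beta_j)^{-1}.$$

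**Parabolic Verma modules** ([1, Theorem 1.3]). This application uses three outside facts, which [1] also quotes.

- Up to a monomial factor, the character of the parabolic Verma module $M(\lambda,J)$ of $\mathfrak{sl}_{n+1}(\mathbb C)$ is $Pf_G$. Here $P$ is a product of Schur polynomials, and $G=G_J$ is a graph on $\{1,\dots,n+1\}$ with edges from smaller to larger labels [9, §3].
- Schur polynomials are DL [8, Theorem 3].
- Products of DL polynomials are DL [3, Corollary 3.8].

As in [1], we label weights by the exponents of $Pf_G$. Each $x^rP$ with $r\in\mathbb N^{n+1}$ is DL, so $Pf_G$ is a DL series by Lemma 4. It converges wherever $f_G$ does. The convex hull of its support is a polytope plus a finitely generated cone, so it is closed.

Define $C_i$ as before. Now no edge leaves $C_i$, and $P$ has nonnegative exponents. So $\sum_{j\in C_i}\beta_j\ge0$ on the support of $Pf_G$. With $m_i=-\sum_{j\in C_i}\mu_j$, this gives $D_i\subseteq[-|m_i|,\infty)$ at $\alpha=\mu$. Theorem A yields
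$$\dim M(\lambda,J)_\mu\ \ge\ \operatorname{Cap}_\mu(Pf_G)\prod_{i=2}^{n+1}g(|m_i|)^{-1}.$$

In [1] this product is printed over $1\le i\le n$, which is an index slip. For $n=1$, $J=\varnothing$, $\lambda=0$ and $\mu=(-1,1)$, the dimension is $1$, the capacity is $4$ and $m_1=0$. The printed range would give $1\ge4$.

**Explicit bounds** ([1, Corollary 1.4]). Let $\phi$ be a nonnegative real flow with net-flow $\mu-\nu$. By the definition of $g$, we have $(1-\theta)^{-1}\ge g(\phi_e)\,\theta^{\phi_e}$ for $0<\theta<1$. Multiply these inequalities over the edges $e=(v\to u)$ with $\theta=x_u/x_v$, and use $P(x)\ge P_\nu x^\nu$. This gives
$$\operatorname{Cap}_\mu(Pf_G)\ \ge\ P_\nu\prod_e g(\phi_e).$$
The Schur factors of $P$ have disjoint sets of variables, so $P_\nu$ is a product of Kostka numbers. Substituting into the previous bound gives the corollary, with the same correction to the index range. Taking $P=1$ and $\nu=0$ gives the explicit form of Theorem B.
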